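\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}

\title{Interference Elimination with a Single Transmission Rule:\\ A Short Proof of the Tian--Chen Caching Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the memory-rate tradeoff that Tian and Chen obtained for caching systems with at least as many users as files. Each user stores a Reed--Solomon syndrome, and the server transmits according to one formula, whether or not every file is requested. The formula is an uncoded transmission perturbed by a scalar $\lambda$. The caches can be resolved at $\lambda=0$, hence for all but a few values of $\lambda$, and for $\lambda\neq0$ the requested files are then found by substitution. The proof covers all parameters and all demands. The only facts it takes as known are the Vandermonde determinant and the bound on the number of roots of a polynomial.
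\end{abstract}

\section{Introduction}

A cache lets a user receive data before knowing what it will need, and a well-designed broadcast can later exploit the caches of many users at once. In the model of Maddah-Ali and Niesen \cite{MAN}, a server holds $N$ files of $F$ bits each and serves $K$ users. Every user first stores $MF$ bits computed from the files. User $k$ then announces a request $d_k$, and the server broadcasts $RF$ bits. The pair $(M,R)$ is \emph{achievable} if, for some $F$, this can be arranged so that for every demand vector $(d_1,\ldots,d_K)$, each user recovers its file exactly from its cache, the broadcast and the demand vector.

When $N\leq K$ and the caches are small, it pays to store combinations of different files. Chen {\em et al.} \cite{CFL} obtained one tradeoff point in this way, and Tian and Chen \cite{TC} extended it to a family of points. Their proof uses rank metric codes in the caches and a collection of maximum distance separable (MDS) codes in three transmission steps. Demands that leave some file unrequested need an auxiliary demand vector, a fourth step controlled by counters, and a second correctness proof. They also replace the rank metric codes by generic linear codes, justifying this through the first construction; that version is the one used in the recent work \cite{Tuninetti}. Zhang and Tian \cite{ZT} found that the MDS codes can be replaced by the binary sums of \cite{MAN,YMA}, split file by file, and derived a more general inner bound. Their caches still use rank metric or random codes, and they add a special uncoded pattern motivated by the case of unrequested files.

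In this note we prove the theorem of \cite{TC} with one explicit cache and one transmission formula. Two ideas are responsible for the simplification. First, we always appoint exactly $N$ users as leaders, even if some of them request the same file. Unrequested files then need no separate treatment. Second, we multiply the coded part of each transmission by a scalar $\lambda$. The full rank condition then has to be checked only at $\lambda=0$, where it is ordinary erasure decoding.

The other ingredients come from earlier work. The file segments are those of \cite{MAN}, and leaders were used in \cite{YMA,ZT}. The plan of compressing a user's segments and letting the broadcast supply the missing equations is due to \cite{TC}. So are the idea of exchanging segments of different files to avoid a redundant transmission, and the use of a nonvanishing determinant to select coefficients. When every file is requested and $\lambda=1$, our transmissions are split sums of the kind found in \cite{ZT}. MDS codes have been used for coded placement in other settings, for instance in \cite{IZY}.

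Section \ref{sec:main} states the theorem, Section \ref{sec:pre} gives the one lemma we need, and Section \ref{sec:example} contains an example, on which the proof does not depend. The scheme is defined in Section \ref{sec:scheme} and verified in Section \ref{sec:proof}. Section \ref{sec:conclusion} concludes.

\section{Main Theorem}
\label{sec:main}

\begin{theorem}[Tian and Chen \cite{TC}]
\label{theorem:main}
Let $1\leq N\leq K$ and $K\geq 2$. For every $t\in\{0,1,\ldots,K\}$, the pair
\begin{align}
(M,R)=\left(\frac{t[(N-1)t+K-N]}{K(K-1)},\ \frac{N(K-t)}{K}\right)
\label{eqn:pair}
\end{align}
is achievable.
\end{theorem}

The condition $K\geq2$ only makes the denominator nonzero. For $t=0$ the pair is $(0,N)$, achieved by broadcasting all the files, and for $t=K$ it is $(N,0)$, achieved by caching all the files. From now on $1\leq t\leq K-1$.

\section{Preliminaries}
\label{sec:pre}

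Let $0\leq Q<P$ be integers, and let $\alpha_1,\ldots,\alpha_P$ be distinct nonzero elements of a finite field $\Fq$. Let $H$ be the $(P-Q)\times P$ matrix whose $i$-th column is $(1,\alpha_i,\ldots,\alpha_i^{P-Q-1})^{T}$, that is, a parity check matrix of a Reed--Solomon code. Any $P-Q$ of its columns form an invertible Vandermonde matrix.

\begin{lemma}
\label{lemma:perturb}
Let $E$ and $G$ be $Q\times P$ matrices over $\Fq$, where the rows of $E$ are distinct standard unit vectors. Then the matrix $\left[\begin{smallmatrix}H\\ E+\lambda G\end{smallmatrix}\right]$ is singular for at most $Q$ values of $\lambda\in\Fq$.
\end{lemma}
\begin{proof}
Its determinant is a polynomial in $\lambda$ of degree at most $Q$. At $\lambda=0$, expansion along the rows of $E$ leaves, up to sign, the determinant of $P-Q$ columns of $H$. Hence the polynomial is not zero.
\end{proof}

\section{An Example}
\label{sec:example}

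Take three files $A,B,C$, four users and $t=2$, so that the target is $(M,R)=(5/6,9/6)$. Each file is cut into six segments, such as $A_{12},A_{13},\ldots,A_{34}$. Nine segments carry the index $k$, and user $k$ stores five Reed--Solomon checks of them. It thus lacks four equations.

Suppose that the demands are $(A,A,B,B)$. We make users $1,2,3$ the leaders and let user $4$ follow user $3$. Each leader gets one transmission for each pair of users to which it does not belong:
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
Leader 1 & $A_{23}$ & $A_{24}$ & $A_{34}$\\\hline
Leader 2 & $A_{13}$ & $A_{14}$ & $C_{34}$\\\hline
Leader 3 & $B_{12}$ & $B_{14}+\lambda B_{13}$ & $B_{24}+\lambda B_{23}$\\\hline
\end{tabular}
\end{center}
Leaders $1$ and $2$ both want $A_{34}$. It is sent once, and the spare position is filled with the segment of another file having the same index.

Every user finds its four equations in the rows of the two leaders that it neither is nor follows. User $4$ takes $A_{24},A_{34},A_{14},C_{34}$, and user $1$ takes $A_{13},A_{14},B_{12},B_{14}+\lambda B_{13}$. At $\lambda=0$ each user obtains four distinct segments, so by Lemma \ref{lemma:perturb} it can solve for all nine unless $\lambda$ is one of a few exceptional values. The requested files can then be read from the table. In particular, user $4$ now knows $B_{14}$ and $B_{24}$, and the last row gives it $B_{12}$, $B_{13}$ and $B_{23}$ provided that $\lambda\neq0$.

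\section{The General Coding Scheme}
\label{sec:scheme}

Set
\begin{align}
P=N\binom{K-1}{t-1},\qquad Q=(N-1)\binom{K-2}{t-1},
\end{align}
so that $Q<P$. Let $q>KP$ be a power of two, and take $H$ as in Section \ref{sec:pre}. The letter $\cS$ always denotes a $t$-element subset of $\{1,\ldots,K\}$, and $\cS+u-j$ stands for $(\cS\cup\{u\})\setminus\{j\}$. With $F=\binom{K}{t}\log_2q$, file $n$ consists of one segment $W_{n,\cS}\in\Fq$ for each $\cS$. We call $W_{n,\cS}$ \emph{local} to user $k$ if $k\in\cS$.

\subsection{Caching Strategy}

Let $Y_k\in\Fq^P$ list the segments local to user $k$, in any fixed order. User $k$ stores the $P-Q$ symbols $HY_k$.

\subsection{Transmission Strategy}

Given the demands, make the following choices by any fixed rule, so that the users can reproduce them.
\begin{itemize}
\item Choose a set $\cL$ of exactly $N$ users, the \emph{leaders}, that includes a requester of every requested file. This is possible because $N\leq K$. Put $\ell(k)=k$ if $k$ is a leader. Otherwise let $\ell(k)$ be a leader that requests the same file as $k$.
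\item For each $\cS$, assign \emph{distinct} file indices $f(u,\cS)$ to the leaders $u\notin\cS$ as follows. If $u$ is the smallest leader outside $\cS$ that requests file $d_u$, put $f(u,\cS)=d_u$. Give the remaining leaders outside $\cS$ unused indices. There are enough of these because $|\cL|=N$.
\end{itemize}
For every leader $u$ and every $\cS$ with $u\notin\cS$, the server sends
\begin{align}
X_{u,\cS}=W_{f(u,\cS),\,\cS}+\lambda\sum_{j\in\cS:\ \ell(j)=u}W_{d_u,\,\cS+u-j}.
\label{eqn:X}
\end{align}
Here $\lambda\in\Fq$ is the first value, in a fixed ordering of the field, that satisfies Proposition \ref{prop:local} below. It depends on the demands but not on the contents of the files.

\section{Proof of the Main Theorem}
\label{sec:proof}

Propositions \ref{prop:local} and \ref{prop:file} show that every user decodes its file, and Proposition \ref{prop:performance} gives the memory and the rate. Together they prove Theorem \ref{theorem:main}.

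\subsection{Correctness}

\begin{prop}
\label{prop:local}
For every demand vector there is a $\lambda\neq0$ with which each user can recover all of its local segments.
\end{prop}
\begin{proof}
User $k$ collects the symbols $X_{u,\cS}$ with $u\neq\ell(k)$ and $k\in\cS$. There are $N-1$ such leaders $u$, and none of them is $k$, since a leader $k$ has $\ell(k)=k$. For each of them, $\binom{K-2}{t-1}$ sets $\cS$ contain $k$ but not $u$. Thus $Q$ symbols are collected.

These symbols involve only segments local to $k$. Indeed $k\in\cS$, and every $j$ in the sum in (\ref{eqn:X}) has $\ell(j)=u\neq\ell(k)$, so that $j\neq k$ and $k\in\cS+u-j$. Their first terms $W_{f(u,\cS),\cS}$ are distinct segments, because $f(\cdot,\cS)$ is injective. The collected symbols therefore form a vector $(E+\lambda G)Y_k$ with $E$ and $G$ as in Lemma \ref{lemma:perturb}. Together with the cache $HY_k$, they determine $Y_k$ for all but at most $Q$ values of $\lambda$. The $K$ users exclude at most $KQ<q-1$ values in total, so a nonzero value remains.
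\end{proof}

\begin{prop}
\label{prop:file}
If $\lambda\neq0$, a user who knows its local segments can recover the file it requests.
\end{prop}
\begin{proof}
Consider user $k$, and write $n=d_k$ and $v=\ell(k)$, so that $d_v=n$. The user recovers the segments $W_{n,\cS}$ in decreasing order of $|\cS\cap\cL|$. Those with $k\in\cS$ are local, so let $k\notin\cS$.

If $v\in\cS$, look at $X_{v,\,\cS+k-v}$. Its term with $j=k$ is $\lambda W_{n,\cS}$, and all its other terms are local to $k$. This gives $W_{n,\cS}$.

If $v\notin\cS$, then some leader outside $\cS$ requests file $n$. The smallest such leader $u$ has $f(u,\cS)=d_u=n$, so
\begin{align*}
W_{n,\cS}=X_{u,\cS}-\lambda\sum_{j\in\cS:\ \ell(j)=u}W_{n,\,\cS+u-j}.
\end{align*}
No $j$ in this sum is a leader, because $\ell(j)=u\neq j$. Hence $\cS+u-j$ contains one more leader than $\cS$, and every segment in the sum has already been recovered.
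\end{proof}

\subsection{Performance}

\begin{prop}
\label{prop:performance}
The memory and the rate of the scheme are those in (\ref{eqn:pair}).
\end{prop}
\begin{proof}
A file has $\binom{K}{t}$ symbols, a cache has $P-Q$, and the broadcast has $\binom{K-1}{t}$ for each of the $N$ leaders. Therefore
\begin{align*}
M&=\frac{P-Q}{\binom{K}{t}}=\frac{Nt}{K}-\frac{(N-1)t(K-t)}{K(K-1)}=\frac{t[(N-1)t+K-N]}{K(K-1)},\\
R&=\frac{N\binom{K-1}{t}}{\binom{K}{t}}=\frac{N(K-t)}{K}.\qedhere
\end{align*}
\end{proof}

\subsection{The Field Size}

The scheme works whenever $q>KP=Nt\binom{K}{t}$. The generic linear codes of \cite{TC} are shown to exist once $q$ exceeds the number of demand vectors that request all $N$ files. For fixed $N\geq2$ and $t$, that number grows exponentially in $K$, whereas our bound is polynomial. The saving comes from choosing $\lambda$ after the demands are known, so that only $K$ determinants must be nonzero at a time. Our bound is not the smaller one for all parameters; it is larger when $N=2$ and $t=K/2$.

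\section{Conclusion}
\label{sec:conclusion}

All the tradeoff points of Tian and Chen are achieved by Reed--Solomon caches and the single rule (\ref{eqn:X}). The first term of the rule supplies the equations that each cache lacks. The second term serves the users who are not leaders, and for a suitable $\lambda$ it leaves those equations solvable. We have not examined whether the same perturbation also simplifies the more general codes of \cite{ZT}.

\end{document}
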